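\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Hermitian surfaces and surfaces of arbitrary degree]{Maximum number of points shared by a non-degenerate Hermitian surface and a surface of arbitrary degree}
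\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S{\o}rensen's bound, proved by Beelen, Datta and Homma, gives the largest number of $\Fqt$-rational points that a surface of degree $d\le q+1$ can share with a non-degenerate Hermitian surface without containing all of its rational points. We find this maximum for every $d$ and every $q$. For $q+1\le d\le q^2$ it equals $d(q^3-q)+(q+1)(q^2+1)$. For all $3\le d\le q$ we also show that the second highest number is $d(q^3+q^2)-(2d-3)q+1$, and we describe the surfaces that attain it.
\end{abstract}

\maketitle

\section{Introduction}

The linear sections of Hermitian varieties have been understood since the work of Bose and Chakravarti \cite{BC,C}. Sections of higher degree are harder to control, and they govern the weights of the codes obtained by evaluating forms at the rational points. For a non-degenerate Hermitian surface $V_2\subset\PP^3$ over $\Fqt$, the basic problem goes back to S{\o}rensen \cite{SoT}.

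\begin{question}\label{q}
Among the forms $F\in\Fqt[x_0,x_1,x_2,x_3]$ of degree $d$ that do not vanish on all of $V_2(\Fqt)$, what is the largest number $M(d)$ of zeroes in $V_2(\Fqt)$?
\end{question}

For $d\le q^2$, the condition on $F$ just says that $V(F)$ does not contain $V_2$. S{\o}rensen conjectured that
\begin{equation}\label{sor}
M(d)=d(q^3+q^2-q)+q+1\qquad\text{for } d\le q,
\end{equation}
and that only unions of $d$ tangent planes through a secant line attain this value. Edoukou \cite{E} settled $d=2$. Beelen and Datta \cite{BD} settled $d=3$, and showed for $q\ge4$ that the second highest number for cubics is $3(q^3+q^2-q)+1$. The full conjecture was then proved by Beelen, Datta and Homma \cite{BDH}, who also obtained \eqref{sor} for $d=q+1$. In \cite[Remark 5.4]{BDH} they pose two problems: to describe the extremal intersections for $d=q+1$, and to find out what happens for $d>q+1$. Later work \cite{DM,M1,M2} concerns degrees $d\le q$ on higher-dimensional or degenerate Hermitian varieties.

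Here we answer Question \ref{q} in all the remaining degrees. Put $w(d)=(q^2+1)(q^3+1)-M(d)$. This is the minimum distance of the code of degree $d$ on $V_2$. Theorem \ref{mt} states that
$$
w(d)=\begin{cases}
(q^2+1-d)(q^3-q)&\text{if } q+1\le d\le q^2,\\
(q^2+q-d)\,q^2&\text{if } q^2+1\le d\le q^2+q-1,\\
\max\{2q^2-d,\,1\}&\text{if } d\ge q^2+q,
\end{cases}
$$
with the single exception that $w(5)=3$ when $q=2$. Corollary \ref{qplus1} solves the first problem of \cite{BDH}. For $d\ge q+2$ we do not classify the extremal surfaces, and Remark \ref{other} shows that they need not come from a pencil of planes.

We also extend the second half of the main theorem of \cite{BD}. By Theorem \ref{2nd}, for all $3\le d\le q$ the second highest number of points is
$$M_2(d):=d(q^3+q^2)-(2d-3)q+1,$$
and it is attained by exactly one type of arrangement of tangent planes. The closest earlier result is \cite[Theorem 5.1]{BDH}, which gives the bound $dq^3+(d-1)q^2+1$ for surfaces that are not unions of tangent planes. When $2d-3\le q$, the value $M_2(d)$ follows from that bound and an easy count for unions of planes. For larger $d$ that bound exceeds $M_2(d)$, and a new argument is needed.

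The main tool for Theorem \ref{mt} is a vector bundle of rank two with a section that vanishes exactly at the rational points where $F$ does not. It is an instance of Serre's construction (see \cite{GH}), and we obtain it from the Frobenius direction field familiar from St\"ohr--Voloch theory \cite{SV}. Our estimate for it is modelled on Yoshinaga's comparison of a bundle on $\PP^2$ with its restriction to a line \cite{Y}. For Theorem \ref{2nd} we follow \cite{BDH} in reducing to unions of lines, which we then analyse more closely.

Section \ref{sec:prel} collects background material and the basic counting bounds. The vector bundle is studied in Section \ref{sec:bundle}, and sets of lines on $V_2$ in Section \ref{sec:general}. Section \ref{sec:mt} contains the main theorems and their consequences.

\section{Preliminaries}\label{sec:prel}

Throughout, $q$ is a prime power and ``rational'' means defined over $\Fqt$. Varieties and sheaves are taken over the algebraic closure. We write $V_2=V(H)$ and $\Gamma=V_2(\Fqt)$. The letter $F$ denotes a rational form of degree $d\ge1$, and
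$$Z(F)=\{P\in\Gamma: F(P)=0\},\qquad S(F)=\Gamma\setminus Z(F).$$
Thus $w(d)$ is the least size of a nonempty set $S(F)$.

\subsection{Hermitian surfaces over finite fields}
A rational line meets $\Gamma$ in $1$, $q+1$ or $q^2+1$ points. It is called a \emph{tangent line}, a \emph{secant} or a \emph{generator} accordingly, and the generators lie on $V_2$. The following facts are classical; see \cite{BC,C} and \cite[Chapter 19]{Hi}.
\begin{enumerate}
\item[(H1)] There are $(q^2+1)(q^3+1)$ points in $\Gamma$ and $(q+1)(q^3+1)$ generators. The tangent plane at $P\in\Gamma$ cuts $V_2$ in the $q+1$ generators through $P$, so it contains $q^3+q^2+1$ points of $\Gamma$. Every other rational plane contains $q^3+1$ points of $\Gamma$. A tangent line lies in exactly one tangent plane.
\item[(H2)] If $P\in\Gamma$ is not on the generator $\ell$, then exactly one generator through $P$ meets $\ell$. In particular, generators form no triangles.
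\item[(H3)] Two points of $\Gamma$ that are not on a common generator span a secant $m$. Their tangent planes meet in the \emph{polar line} $m'$, a secant skew to $m$ whose polar line is $m$. The generators that meet $m$ are the $(q+1)^2$ lines joining a point of $m\cap\Gamma$ to a point of $m'\cap\Gamma$. The tangent planes through $m$ are those at the $q+1$ points of $m'\cap\Gamma$.
\end{enumerate}
For any given generator, there are coordinates in which it is $V(x_0,x_1)$ and
\begin{equation}\label{H}
H=x_0^qx_2+x_0x_2^q+x_1^qx_3+x_1x_3^q .
\end{equation}
We use such coordinates unless stated otherwise. The gradient $\nabla H=(x_2^q,x_3^q,x_0^q,x_1^q)$ satisfies $\nabla H\cdot x=H$ and $\sum_i x_i^{q^2}\partial_iH=H^q$.

\subsection{Preliminaries from algebraic geometry}
Write $\OO$ and $\Omega$ for the structure sheaf and the cotangent sheaf of $V_2$, and $R$ for its homogeneous coordinate ring. Since $V_2$ is a smooth surface of degree $q+1$, we have $\det\Omega=\OO(q-3)$, and $H^0(\OO(k))=R_k$ and $H^1(\OO(k))=0$ for all $k$. Moreover,
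\begin{equation}\label{hilb}
h^0(\OO(k))=\sum_{i=0}^q\binom{k-i+2}{2}\qquad(k\ge q).
\end{equation}
The Euler and conormal sequences give
\begin{equation}\label{forms}
H^0(\Omega(k))=\{\ba\in R_{k-1}^4:\ \ba\cdot x=0\}\,/\,R_{k-1-q}\nabla H .
\end{equation}
By adjunction, every generator has self-intersection $1-q$.

Suppose that $H\nmid F$. Let $C_F$ be the divisor of $F$ on $V_2$, and let $\LL_F$ be the set of generators contained in $V(F)$. Write
$$C_F=\sum_{\ell\in\LL_F}\ell+D,\qquad \delta=\deg D=d(q+1)-|\LL_F|,\qquad \sigma=d+q-1 .$$
The divisor $D$ is effective, and it may contain members of $\LL_F$.

\begin{lemma}\label{meet}
Each $\ell\in\LL_F$ meets exactly $\sigma-D\cdot\ell$ other members of $\LL_F$, and $D\cdot\ell\le\delta$. If $\delta=0$, every generator outside $\LL_F$ meets exactly $d$ members.
\end{lemma}
\begin{proof}
Both counts follow from $C_F\cdot\ell=d$ and $\ell^2=1-q$. For a component $D_0\ne\ell$ of $D$, a plane through $\ell$ that does not contain $D_0$ shows that $D_0\cdot\ell\le\deg D_0$. As $\ell^2<0$, we get $D\cdot\ell\le\delta$.
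\end{proof}

\subsection{Basic bounds}
The next lemma restates Lemma 3.2 and Theorem 3.3 of \cite{BDH}.

\begin{lemma}\label{basic}
Let $d\le q^2$ and $H\nmid F$.
\begin{enumerate}
\item[(a)] Exactly $(q+1)(q^3+1-d)+\delta$ generators lie outside $\LL_F$, and each of them contains at least $q^2+1-d$ points of $S(F)$. Hence
$$|S(F)|\ge(q^2+1-d)\Bigl(q^3+1-d+\frac{\delta}{q+1}\Bigr).$$
\item[(b)] If $\delta\le q$, then every point of $Z(F)$ lies on a member of $\LL_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $F$ has at most $d$ zeroes on a generator outside $\LL_F$, and count incidences using (H1). For (b), let an irreducible curve on $V_2$, other than a generator, pass through $P\in\Gamma$. It meets all $q+1$ generators through $P$. Their sum is a plane section, so the curve has degree at least $q+1$.
\end{proof}

\begin{lemma}\label{CB}
If $S(F)\neq\emptyset$, then $|S(F)|\ge 2q^2-d$.
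\end{lemma}
\begin{proof}
Otherwise $d+|S(F)|-1\le 2q^2-2$. Multiplying $F$ by suitable linear forms then gives a form $G$ of degree $2(q^2-1)$ such that $S(G)$ is a single point $P$. On $\Fqt^4$ the form $H$ takes values in $\Fq$. So the sum of $G\,(1-H^{q-1})$ over $\Fqt^4$ equals $(q^2-1)G(P)\ne0$. This is impossible, because a polynomial of degree less than $4(q^2-1)$ sums to zero over $\Fqt^4$.
\end{proof}

\section{A vector bundle on the Hermitian surface}\label{sec:bundle}

The rule $v(\ba)=\sum_i a_ix_i^{q^2}$ sends $\nabla H$ to $H^q$. It therefore defines a map $v:\Omega\to\OO(q^2-1)$. For a finite set $T$ of points, $\II_T$ denotes its radical ideal sheaf on $V_2$.

\begin{lemma}\label{koszul}
There is an exact sequence
$0\to\OO(-q^2+q-2)\to\Omega\xrightarrow{\ v\ }\II_\Gamma(q^2-1)\to0$.
\end{lemma}
\begin{proof}
On the chart $x_0=1$, the differentials $dx_1,dx_2,dx_3$ generate $\Omega$, and $v(dx_i)=x_i^{q^2}-x_i$. These functions generate $\II_\Gamma$, and the other charts behave in the same way. The kernel of $v$ is reflexive of rank one on a smooth surface, hence invertible. Taking determinants away from $\Gamma$ identifies it with $\OO(q-3-(q^2-1))$.
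\end{proof}

The following inequality bounds the whole of $S(F)$ in terms of a single tangent plane.

\begin{proposition}\label{key}
Suppose that $S=S(F)$ is nonempty. Put $c=2q^2-q+1-d$, and put $s_\ell=|S\cap\ell|$ for each generator $\ell$. Then, for every $P\in\Gamma$,
$$|S|\ \ge\ \sum_{\ell\ni P}s_\ell\,(c-s_\ell),$$
where the sum runs over the $q+1$ generators through $P$.
\end{proposition}
\begin{proof}
Put $\WW=\Omega(q^2-q+2)$. Lemma \ref{koszul} gives $0\to\OO\to\WW\to\II_\Gamma(c+d)\to0$. Let $\EE$ be the kernel of the composite $\WW\to\OO(c+d)\to\OO_{C_F}(c+d)$. For a local section $g$ of $\OO(c)$, the product $Fg$ vanishes on $\Gamma$ exactly when $g$ vanishes on $S$. So the image of $\EE$ in $\II_\Gamma(c+d)$ is $F\cdot\II_S(c)$, and we obtain
\begin{equation}\label{serre}
0\to\OO\to\EE\to\II_S(c)\to0 .
\end{equation}
The quotient $\WW/\EE$ embeds in $\OO_{C_F}(c+d)$, so it has no section supported at a point. By the Auslander--Buchsbaum formula, it has projective dimension at most one at each point. Hence $\EE$ is locally free of rank two, with determinant $\OO(c)$.

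Locally, \eqref{serre} is a free resolution of $\II_S$. Comparing its Fitting ideal with that of the Koszul resolution shows that the section $\OO\to\EE$ has the reduced set $S$ as its zero scheme. On a generator $\ell$ this section therefore has exactly $s_\ell$ zeroes, all simple. This gives
\begin{equation}\label{restr}
0\to\OO_\ell(s_\ell)\to\EE|_\ell\to\OO_\ell(c-s_\ell)\to0 .
\end{equation}

Let $\ell_0,\dots,\ell_q$ be the generators through $P$, and write $s_i=s_{\ell_i}$. Their sum is a plane section. So the sheaves $\EE(k)(-\ell_0-\dots-\ell_{i-1})$, for $0\le i\le q+1$, form a chain from $\EE(k)$ down to $\EE(k-1)$. The line $\ell_i$ meets each earlier line once, so the successive quotients are $\EE|_{\ell_i}(k-i)$. By \eqref{restr},
$$h^0(\EE(k))-h^0(\EE(k-1))\le\sum_{i=0}^q\Bigl(h^0(\OO_{\PP^1}(k-i+s_i))+h^0(\OO_{\PP^1}(k-i+c-s_i))\Bigr).$$
By \eqref{serre}, $h^0(\EE(k))=0$ for $k\ll0$. Write $B(n)=\binom{n+2}{2}$ and sum over all $k\le n$. For large $n$ we find
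$$h^0(\EE(n))\le\sum_{i=0}^q\bigl(B(n-i+s_i)+B(n-i+c-s_i)\bigr).$$
On the other hand, \eqref{serre} and \eqref{hilb} give, for large $n$,
$$h^0(\EE(n))=\sum_{i=0}^q\bigl(B(n-i)+B(n-i+c)\bigr)-|S| .$$
The identity $B(t)+B(t+c)-B(t+s)-B(t+c-s)=s(c-s)$ finishes the proof.
\end{proof}

For degrees above $q^2$ we must also understand when $S(F)$ lies on one generator. Consider the following forms of degree $q^2+q-1$:
$$A_2=(x_2^{q^2}-x_2x_1^{q^2-1})(x_0^{q-1}+x_2^{q-1}),\qquad A_3=(x_3^{q^2}-x_3x_0^{q^2-1})(x_1^{q-1}+x_3^{q-1}).$$
At a point of $\Gamma$, the form $A_2$ vanishes if $x_1\ne0$. If $x_1=0$, then $x_0A_2=H=0$ at that point. So $A_2$ vanishes on $\Gamma\setminus V(x_0,x_1)$, and it equals $x_2^q$ at the rational points of $V(x_0,x_1)$. The same holds for $A_3$, with $x_3^q$ in place of $x_2^q$.

\begin{lemma}\label{oneline}
Let $q\ge3$ and $d=q^2-1+j$ with $1\le j\le q$. If $S(F)$ is nonempty and contained in a generator $\ell$, then $j=q$ and $|S(F)|\ge q^2$.
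\end{lemma}
\begin{proof}
We may take $\ell=V(x_0,x_1)$. Then $x_0F$ and $x_1F$ vanish on $\Gamma$. By Lemma \ref{koszul}, \eqref{forms} and the vanishing of $H^1(\OO(k))$, there are vectors $\ba,\bb$ of forms of degree $j$ with
$$\ba\cdot x\equiv\bb\cdot x\equiv0,\qquad v(\ba)\equiv x_0F,\qquad v(\bb)\equiv x_1F\pmod H.$$
After subtracting constant multiples of $\nabla H$ when $j=q$, we have $\ba\cdot x=\bb\cdot x=0$ as polynomials.

The section $x_1\ba-x_0\bb$ of $\Omega(j+2)$ is killed by $v$. Since $j<q^2-q$, Lemma \ref{koszul} shows that it is zero. Thus
$$x_1\ba-x_0\bb=u\nabla H+H\beta,$$
where $u$ is a form of degree $j+1-q$ and $\beta$ is a vector of forms of degree $j-q$. (Forms of negative degree are zero.) Taking the product with $x$ gives $u=-\beta\cdot x$.

If $\beta=0$, then $x_1\ba=x_0\bb$. Hence $\ba=x_0\ba'$ with $\ba'\cdot x=0$, and $F\equiv v(\ba')$ vanishes on $\Gamma$. So $\beta\neq0$, which forces $j=q$, and $\beta$ is a constant vector. Restricting the last display to $\ell$ gives $u|_\ell=0$, that is, $\beta_2=\beta_3=0$.

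Now $\beta$ depends linearly on $(F,\ba,\bb)$, and $\beta=0$ implies that $F$ vanishes on $\Gamma$. So the forms of degree $q^2+q-1$ that vanish on $\Gamma\setminus\ell$ span a space of dimension at most two, modulo those that vanish on $\Gamma$. The forms $A_2$ and $A_3$ are therefore a basis. At the rational points of $\ell$, the form $F$ then agrees with a nonzero combination of $x_2^q$ and $x_3^q$, and such a combination has only one zero on $\ell$.
\end{proof}

\section{General results on sets of generators}\label{sec:general}

Let $\LL$ be a set of generators, whose elements we call \emph{members}. For $P\in\Gamma$, let $r_P$ be the number of members through $P$. We call $P$ a \emph{node} if $r_P\ge2$, and we put
$$\eps(\LL)=\sum_{P\text{ a node}}(r_P-1).$$
The members cover exactly $|\LL|(q^2+1)-\eps(\LL)$ points of $\Gamma$.

\begin{definition}
The set $\LL$ is \emph{$d$-tight} if $|\LL|=d(q+1)$, every member meets exactly $\sigma=d+q-1$ other members, and every other generator meets exactly $d$ members. A \emph{star} is the set of all generators through a point of $\Gamma$.
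\end{definition}

These are Payne's tight sets \cite{P} in the generalized quadrangle dual to $V_2$. By Lemma \ref{meet}, $\LL_F$ is $d$-tight when $\delta=0$. By (H2), the $1$-tight sets are the stars, and removing a star from a $d$-tight set leaves a $(d-1)$-tight set. If $\LL$ is $d$-tight and $r_P\le q$, then a non-member through $P$ shows that $r_P\le d$.

Put $g_\lambda(0)=0$, and put $g_\lambda(r)=r(\lambda-r)-1$ for $r\ge1$. Note that $g_\lambda(r)\ge g_\lambda(r_0)$ whenever $1\le r_0\le r\le\lambda-r_0$.

\begin{lemma}\label{grid}
Let $\LL$ be $d$-tight, let $m$ be a secant with polar line $m'$, and let $\lambda+\mu=d+q+3$. Then
$$\eps(\LL)\ge\sum_{P\in m\cap\Gamma}g_\lambda(r_P)+\sum_{P\in m'\cap\Gamma}g_\mu(r_P).$$
\end{lemma}
\begin{proof}
Suppose that $n$ members meet $m$, and that $n'$ points of $m\cup m'$ have $r_P\ge1$. The points of $m\cup m'$ contribute $2n-n'$ to $\eps(\LL)$. If a member joins $P\in m$ to $P'\in m'$, its remaining points contribute $\sigma-(r_P-1)-(r_{P'}-1)$. Two such members can meet only on $m\cup m'$, so no contribution is counted twice. Hence
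$$\eps(\LL)\ge n(d+q+3)-\sum_{P\in(m\cup m')\cap\Gamma}r_P^2-n'.$$
This is the claim, because the $r_P$ sum to $n$ on each of $m$ and $m'$.
\end{proof}

\begin{proposition}\label{nostar}
Let $2\le d\le q$. If $\LL$ is $d$-tight and contains no star, then $\eps(\LL)\ge(3d-2)q$.
\end{proposition}
\begin{proof}
At a node $P$ put $k_P=r_P-1$, so that $1\le k_P\le d-1$. Along any member the $k_P$ sum to $\sigma>2(d-1)$. Each member $y$ therefore has $n_y\ge3$ nodes. Call $y$ \emph{short} if $n_y=3$.

First suppose that no member is short. Since $\frac{k}{k+1}\ge\frac12+\frac{k-1}{2d}$ for $1\le k\le d-1$, we have
$$\eps(\LL)=\sum_{y\in\LL}\ \sum_{\text{nodes }P\in y}\frac{k_P}{k_P+1}\ge d(q+1)\Bigl(2+\frac{\sigma-4}{2d}\Bigr)=(3d-2)q+\frac{q(q-d)+5(d-1)}2,$$
which is enough.

Otherwise, choose a short member $\ell$ with nodes $P_1,P_2,P_3$, and write $a_i=k_{P_i}$ with $a_1\ge a_2\ge a_3$. Make the choice so that $a_3$ is as small as possible. Let $\LL'$ be the set of members skew to $\ell$, so that $|\LL'|=(d-1)q$. Say that $y\in\LL'$ is \emph{attached} to $P_i$ if it meets a member through $P_i$. By (H2), the number of members attached to $P_i$ is
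$$a_i(\sigma-a_i)=(d-1)q-(q-a_i)(d-1-a_i).$$
Put $U=\sum_{i=1}^2(q-a_i)(d-1-a_i)$. From $a_1+a_2+a_3=\sigma$ and $a_i\le d-1\le q-1$ we get $q-a_1\le a_3$, $q-a_2\le a_3$ and $(d-1-a_1)+(d-1-a_2)\le a_3-1$. Therefore
\begin{equation}\label{U}
U\le a_3(a_3-1).
\end{equation}

\textbf{Case 1:} No short member of $\LL'$ is attached to both $P_1$ and $P_2$. Then at most $U$ members of $\LL'$ are short. Consider a node $P\notin\ell$. If a member through $P$ meets $\ell$, the other $k_P$ members through $P$ lie in $\LL'$, and we give each of them weight $1$. If not, we give weight $\frac12$ to each of the $r_P$ members through $P$. In both situations the total weight given at $P$ is at most $k_P$. A member $y\in\LL'$ that is attached to $t_y$ of the points $P_i$ receives $(n_y+t_y)/2$ in all. The nodes on $\ell$ contribute $\sigma$ to $\eps(\LL)$, so
\begin{align*}
\eps(\LL)&\ge\sigma+\tfrac12\bigl(4(d-1)q-U\bigr)+\tfrac12\bigl(2(d-1)q-U+a_3(a_1+a_2)\bigr)\\
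&\ge\sigma+3(d-1)q\ge(3d-2)q,
\end{align*}
where we used \eqref{U}.

In the remaining cases some short $y\in\LL'$ is attached to $P_1$ and $P_2$. For $i=1,2$, let $Q_i$ be the node where $y$ meets a member through $P_i$, and put $b_i=k_{Q_i}$. The choice of $\ell$ gives $b_i\ge a_3$, and shortness of $y$ gives $b_1+b_2\ge\sigma-(d-1)=q$. By (H2) and (H3), the lines $m=P_1Q_2$ and $m'=P_2Q_1$ are polar secants. Let $\rho$ and $\rho'$ be the largest values of $r_P$ on $m$ and on $m'$.

\textbf{Case 2:} $\rho+\rho'\le d+q-1$. Apply Lemma \ref{grid} with $\lambda\ge\rho+2$ and $\mu\ge\rho'+2$. Let $P\ne P_1,Q_2$ be a point of $m\cap\Gamma$ that is joined by members to exactly $i$ of the two points $P_2,Q_1$. Then $g_\lambda(r_P)\ge i(\lambda-2)$ if $i\le1$, and $g_\lambda(r_P)\ge2(\lambda-2)-1$ if $i=2$. These numbers $i$ sum to $a_2+b_1-2$, and $i=2$ occurs at most $b_1-1$ times. Adding the terms $g_\lambda(k+1)=(k+1)(\lambda-2)-k^2$ for $k=a_1$ and $k=b_2$, we obtain
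$$\sum_{P\in m\cap\Gamma}g_\lambda(r_P)\ge(\lambda-2)(a_1+a_2+b_1+b_2)-a_1^2-b_2^2-b_1+1 .$$
The same inequality holds on $m'$, with $\mu$ in place of $\lambda$ and the indices $1,2$ exchanged. Since $\lambda+\mu-4=\sigma$, it follows that
$$\eps(\LL)\ge2(d-1)q-U+b_1(\sigma-1-b_1)+b_2(\sigma-1-b_2)+2 .$$
The function $k(\sigma-1-k)$ increases on $[0,d-1]$. So we may lower $b_1,b_2$ to real numbers that have sum $q$ and are at least $h=\min\{a_3,q/2\}$. The two terms involving the $b_i$ then add up to at least $q(d-2)+2h(q-h)$. Hence
$$\eps(\LL)\ge(3d-2)q+2(h-1)(q-h-1)-U .$$
If $a_3\le q/2$, then $h=a_3$, and \eqref{U} gives $U\le2(h-1)^2\le2(h-1)(q-h-1)$. If $a_3>q/2$, then $a_1,a_2\ge(q+1)/2$, so
$$U\le\tfrac12(q-1)(q-3)<\tfrac12(q-2)^2=2(h-1)(q-h-1).$$
Either way the required bound follows.

\textbf{Case 3:} $\rho+\rho'\ge d+q$. Then $\rho=\rho'=d=q$. The generator joining two points that realize $\rho$ and $\rho'$ must be a member, since otherwise it would meet at least $2q$ members. It is short, with values $q-1,q-1,1$. By the choice of $\ell$, we have $a_3=1$ and $a_1=a_2=q-1$. By symmetry we may assume $b_1\ge b_2$, so that $q/2\le b_1\le q-1$. Take $\lambda=q+2$ and $\mu=q+1$. For $1\le r\le q$,
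$$g_\lambda(r)=q+(r-1)(q+1-r),\qquad g_\mu(r)=q-1+(r-1)(q-r).$$
The members through $P_1$ meet $m'$ in $q$ points, one of which is $Q_1$. So $m'$ contributes at least $q(q-1)+b_1(q-1-b_1)$.

The members through $P_2$ meet $m$ in $q$ points. These include the $b_1+1$ points where the members through $Q_1$ meet $m$, because a non-member through $P_2$ meets members only at $P_2$. One of these $b_1+1$ points is $Q_2$, and the others have $r_P\ge2$. So $m$ contributes at least $q^2+b_1(q-1)+b_2(q-b_2)$.

Finally, $q-b_1\le b_2\le b_1$ gives $b_2(q-b_2)\ge b_1(q-b_1)$. Lemma \ref{grid} now yields
$$\eps(\LL)\ge2q^2-q+b_1(3q-2-2b_1)\ge3q^2-2q .$$
The last step holds because this concave function of $b_1$ takes the value $3q^2-2q$ at both $q/2$ and $q-1$.
\end{proof}

\begin{proposition}\label{tight}
Let $1\le d\le q$. If $\LL$ is $d$-tight and is not a disjoint union of stars, then $\eps(\LL)>(d-1)(3q+1)$.
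\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=1$ being empty. Note that $(3d-2)q>(d-1)(3q+1)$. By Proposition \ref{nostar}, we may therefore assume that $\LL$ contains the star of a point $P$. Let $\LL'$ be the rest of $\LL$. It is $(d-1)$-tight and is not a disjoint union of stars.

Each generator $\ell$ through $P$ meets $d-1$ members of $\LL'$, say in $z_\ell\ge1$ distinct points. Then
$$\eps(\LL)=\eps(\LL')+q+\sum_{\ell\ni P}z_\ell .$$
If at most one $z_\ell$ equals $1$, then $\eps(\LL)\ge\eps(\LL')+3q+1$, and the induction hypothesis applies.

Otherwise there are points $Q_1,Q_2$, on different generators through $P$, with $r_{Q_1}=r_{Q_2}=d$. They span a secant $m'$ whose polar line $m$ contains $P$. A non-member through $Q_i$ meets members only at $Q_i$. So exactly $d$ points of $m$ lie on members, and each of them is joined by members to both $Q_1$ and $Q_2$. Let $t$ of these $d$ points have $r=q+1$. Then $t\ge1$, and $t\le d-1$ because $\LL$ is not a disjoint union of stars.

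Every point of $m'\cap\Gamma$ satisfies $t\le r\le d$. Each of the other $d-t$ points on $m$ lies on a non-member, which meets at least $t$ members on $m'$. These points therefore satisfy $2\le r\le d-t$. Lemma \ref{grid}, with $\lambda=q+3-t$ and $\mu=d+t$, gives
\begin{align*}
\eps(\LL)&\ge t\,g_\lambda(q+1)+(d-t)\,g_\lambda(2)+(q+1)\,g_\mu(t)\\
&=(q-1)\,t(d-t)+(2d-1)q+d-1\ \ge\ (3d-2)q,
\end{align*}
since $t(d-t)\ge d-1$.
\end{proof}

\section{The highest and second highest numbers of points}\label{sec:mt}

\begin{theorem}\label{mt}
Let $q$ be any prime power.
\begin{enumerate}
\item[(a)] If $q+1\le d\le q^2$, then $w(d)=(q^2+1-d)(q^3-q)$. Equivalently, every $F$ of degree $d$ with $H\nmid F$ satisfies
$$|Z(F)|\le d(q^3-q)+(q+1)(q^2+1),$$
and this bound is attained.
\item[(b)] If $q^2+1\le d\le q^2+q-1$, then $w(d)=(q^2+q-d)q^2$, except that $w(5)=3$ for $q=2$.
\item[(c)] If $d\ge q^2+q$, then $w(d)=\max\{2q^2-d,1\}$.
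\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation $S$, $c$, $s_\ell$ of Proposition \ref{key}.

(a) Put $e=q^2+1-d$, so that $1\le e\le q^2-q$ and $c=e+(q^2-q)$. Take the $q+1$ tangent planes through a secant, together with $d-q-1$ other rational planes through it. Each of the $e$ omitted planes contains $q^3-q$ points of $\Gamma$ off the secant. So $w(d)\le e(q^3-q)$.

For the converse, let $S\ne\emptyset$. By Lemma \ref{basic}(a), every generator that meets $S$ has $s_\ell\ge e$, and there are at least $(q+1)(q^3-q^2+e)$ such generators.

\textbf{Case 1:} Some $P\in S$ has $s_\ell\le q^2-q$ for all $\ell\ni P$. Each term in Proposition \ref{key} is then at least $e(q^2-q)$. Hence $|S|\ge(q+1)e(q^2-q)=e(q^3-q)$.

\textbf{Case 2:} Every $P\in S$ lies on a generator with $s_\ell>q^2-q$. Counting the generators that meet $S$, we get
$$(q+1)(q^3-q^2+e)\le\sum_{P\in S}\sum_{\ell\ni P}\frac1{s_\ell}<|S|\Bigl(\frac qe+\frac1{q^2-q}\Bigr)=|S|\,\frac{q^3-q^2+e}{e(q^2-q)} .$$
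Hence $|S|>e(q^3-q)$.

(b) Suppose that $q=2$, so $d=5$. Lemma \ref{CB} gives $w(5)\ge3$. In coordinates where $H=x_0^3+x_1^3+x_2^3+x_3^3$, the form $(x_1^4-x_1x_0^3)x_2$ is nonzero at exactly the three points $[0:1:t:0]$ with $t\in\mathbb F_4^*$.

Now let $q\ge3$. Write $d=q^2-1+j$ and $i=q+1-j$, so that $1\le i\le q-1$ and $c=(q-1)^2+i$. We must show that $w(d)=iq^2$. Factor $x_1^qx_3+x_1x_3^q=u_0\cdots u_q$ into rational linear forms, and take
$$F=(u_1^{q^2}-u_1x_0^{q^2-1})\,u_2\cdots u_j .$$
Then $S(F)$ consists of the rational points of $i$ concurrent generators in $V(x_0)$, without their common point. So $w(d)\le iq^2$.

For the converse, let $S\neq\emptyset$. If some $P\in S$ has $s_\ell\le c-1$ for all $\ell\ni P$, then Proposition \ref{key} gives
$$|S|\ge(q+1)(c-1)\ge iq^2+(q^2-2q-1)>iq^2 .$$
Otherwise $S$ is covered by generators with $s_\ell\ge c$. Let $\ell_1,\dots,\ell_n$ be a minimal such cover. If $n\ge c$, then $|S|\ge c+(c-1)+\dots+1=c(c+1)/2$. This is at least $iq^2$, because $c\ge iq$ and $c+1\ge2q$. We may thus assume that $n<c\le q^2-q$.

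For each $k$, minimality provides a point $P_k\in S$ that lies on $\ell_k$ and on no other line of the cover. Multiply $F$ by $n-1$ rational linear forms, one vanishing on each of the other lines and none vanishing at $P_k$. This gives a form $F_k$ of degree $q^2-1+(j+n-1)$. The sets $S(F_k)\subset S\cap\ell_k$ are nonempty and pairwise disjoint.

If $n\le i$, then $j+n-1\le q$. Lemma \ref{oneline} then shows that $n=i$ and $|S|\ge iq^2$. If $i+1\le n\le q^2-q$, then Lemma \ref{CB} gives
$$|S|\ge n(q^2-q+1+i-n)\ge(i+1)(q^2-q)\ge iq^2 .$$

(c) The lower bound is Lemma \ref{CB}. The form $x_2A_3-x_3A_2$ has degree $q^2+q$. It vanishes on $\Gamma\setminus V(x_0,x_1)$, and it equals $x_2x_3^q-x_3x_2^q$ at the rational points of $V(x_0,x_1)$. So it is nonzero at exactly $q^2-q$ points of $\Gamma$, as required for $d=q^2+q$. Each further linear factor in $x_2,x_3$ can be chosen to remove exactly one of these points until one is left, and to keep that point afterwards.
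\end{proof}

\begin{corollary}\label{qplus1}
Let $d=q+1$ and $H\nmid F$. Then $|Z(F)|=M(q+1)$ if and only if $C_F$ is the divisor cut out by the $q+1$ tangent planes through a secant.
\end{corollary}
\begin{proof}
These planes attain $M(q+1)$, as we saw above. Conversely, if $|Z(F)|=M(q+1)$, then equality holds in Lemma \ref{basic}(a) and $\delta=0$. So $\LL_F$ is tight, and every non-member meets $d$ members in $d$ distinct points. Every node therefore has $r=q+1$. As $\sigma=2q$, each member has exactly two nodes.

Take a node, and let $Q_1,Q_2$ be the second nodes on two members through it. All $q+1$ points of $\Gamma$ on the polar line of $Q_1Q_2$ are joined by members to $Q_1$ and to $Q_2$, so they are nodes. Their stars contain $(q+1)^2$ members and hence make up all of $\LL_F$.
\end{proof}

\begin{remark}\label{other}
For larger $d$ there are extremal surfaces of another kind. Let $q\ge3$ and choose $\theta\ne0$ with $\theta^q=-\theta$. The points $[t_0:t_1:\theta t_2:\theta t_3]$ with $t_i\in\Fq$ form a copy $B\subset\Gamma$ of $\PP^3(\Fq)$. The generators through a point of $B$ are extended lines of $B$, and two such lines can meet only in $B$.

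Let $m$ be a secant spanned by two points of $B$, and let $P\in m\cap B$. Take the $q$ other points of $m\cap B$. On each generator through $P$, take one more point of $B$, different from $P$ and not on $m'$. No two of these $d=2q+1$ points lie on a common generator, and their tangent planes cover $B$. The union of these planes therefore contains $d(q+1)(q^2-q)+|B|=M(d)$ points of $\Gamma$, although the planes have no common line.
\end{remark}

We turn to the second highest number.

\begin{theorem}\label{2nd}
Let $3\le d\le q$ and $F\ne0$. Suppose that $V(F)$ is not a union of $d$ distinct tangent planes through a common secant. Then
$$|Z(F)|\le M_2(d)=d(q^3+q^2)-(2d-3)q+1 .$$
Equality holds if and only if $V(F)$ is a union of $d$ distinct tangent planes such that
\begin{enumerate}
\item[(a)] any two of them meet in a secant, and
\item[(b)] $d-1$ of them contain a common line, and the last one meets this line in a single point, which lies on $V_2$.
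\end{enumerate}
Such surfaces exist for all $3\le d\le q$.
\end{theorem}

\begin{proof}
Write $N=|\LL_F|=d(q+1)-\delta$ and $\eps=\eps(\LL_F)$.

\textbf{Case 1:} $\delta\ge q+1$. Lemma \ref{basic}(a) gives
$$|Z(F)|\le d(q^3+1)+(d-1)(q^2+1-d)=M_2(d)-(q-d+1)(q-d+2)<M_2(d).$$

From now on $\delta\le q$. Lemma \ref{basic}(b) gives $|Z(F)|=N(q^2+1)-\eps$, so
\begin{equation}\label{gap}
M_2(d)-|Z(F)|=\delta q^2+\eps-N+1-(2d-3)q .
\end{equation}

\textbf{Case 2:} $2\le\delta\le q$. By Lemma \ref{meet}, each member meets at least $\sigma-\delta\ge d-1$ others. The union of the members therefore has at most $N/d<q+1$ connected components. A component with $n$ lines contributes at least $n-1$ to $\eps$, so $\eps\ge N-q$. Thus \eqref{gap} is at least $2q^2-q+1-(2q-3)q>0$.

\textbf{Case 3:} $\delta=1$. Then $D$ is a rational line, hence a generator, and $D\cdot(C_F-D)=\sigma$. Lemma \ref{meet} gives
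$$(q+1)\eps\ge\sum_Pr_P(r_P-1)=(N-1)\sigma=(d(q+1)-2)\sigma .$$
As $\sigma<2(q+1)$, we get $\eps>d\sigma-4$. So \eqref{gap} exceeds
$$q^2+d(d-2)-2-(2d-3)q=(q-d)^2+2(q-d)+q-2>0 .$$

\textbf{Case 4:} $\delta=0$. Now $\LL_F$ is $d$-tight, and \eqref{gap} equals $\eps-(d-1)(3q+1)$. By Proposition \ref{tight} this is positive, unless $\LL_F$ is a disjoint union of $d$ stars. In that event, let $\Pi_1,\dots,\Pi_d$ be the tangent planes at the centres of the stars. Their union cuts out $C_F$, so it equals $V(F)$, because $d\le q$. No two centres lie on a common generator, so (a) holds.

By hypothesis the planes have no common line. Number them so that $\Pi_1,\Pi_2,\Pi_3$ have none. For $j\ge3$, the planes $\Pi_1,\dots,\Pi_{j-1}$ cut at least two distinct secants on $\Pi_j$. These secants cover at least $2q+1$ points of $\Gamma$, with equality exactly when there are two of them and they meet on $V_2$. Hence
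$$|Z(F)|\le d(q^3+q^2+1)-(q+1)-(d-2)(2q+1)=M_2(d).$$
If (b) holds, we may take the exceptional plane as $\Pi_3$, and then equality holds at every step.

Conversely, suppose that equality holds. Then it holds at every step, for every ordering of $\Pi_4,\dots,\Pi_d$. The step $j=3$ shows that the point $\Pi_1\cap\Pi_2\cap\Pi_3$ lies on $V_2$. Any further plane may be placed fourth, so it contains one of the three lines $\Pi_i\cap\Pi_k$ with $i<k\le3$. If, say, $\Pi_4\supset\Pi_1\cap\Pi_2$ and $\Pi_5\supset\Pi_1\cap\Pi_3$, then $\Pi_1,\Pi_2,\Pi_4$ would cut three distinct lines on $\Pi_5$. So all further planes contain the same one of the three lines, which is (b).

For existence, take a secant $m$, a point $P\in m\cap\Gamma$, and $d-1$ points of $m'\cap\Gamma$. These lie on $d-1$ different generators through $P$. On another generator through $P$, choose a rational point that differs from $P$ and is not on $m'$. By (H2) and (H3), the tangent planes at the $d$ chosen points satisfy (a) and (b).
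\end{proof}

Edoukou, Ling and Xing \cite[Conjecture 2(i)]{ELX} predicted that each of the $2d+1$ highest values of $|Z(F)|$ is attained by a union of planes through a common line. Beelen and Datta \cite{BD} refuted this for $d=3$ and $q\ge4$.

\begin{corollary}
The conjecture of Edoukou, Ling and Xing just quoted fails for all $3\le d\le q$.
\end{corollary}
\begin{proof}
By Theorem \ref{2nd}, the second highest value is $M_2(d)=M(d)-(d-2)q$. Fewer than $d$ planes contain at most $(d-1)(q^3+q^2+1)<M_2(d)$ points of $\Gamma$. A union of $d$ planes through a tangent line or a generator contains at most $dq^3+q^2+1<M_2(d)$ points. For $d$ planes through a secant, the count differs from $M(d)$ by a multiple of $q^2$, whereas $0<(d-2)q<q^2$.
\end{proof}

\end{document}
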